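\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\I{\mathcal I}
\def\K{\mathcal K}
\def\S{\mathcal S}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\e{\epsilon}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\sign{\mathrm{sign}}
\def\odd{\mathrm{odd}}
\def\cs{\mathbin{\#}}

\begin{document}

\title{No finite-dimensional $R$-matrix gives a complete link invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each colored Jones polynomial is a state sum with finitely many states on each
arc, and so is the link invariant of any finite-dimensional $R$-matrix. We prove
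that no invariant of this kind is complete, even for prime, non-split,
unoriented links. More generally, a link invariant is incomplete as soon as it
satisfies one skein relation whose terms close up to distinct non-split links.
For knots we show that an invariant which is linear under satellite operations
is complete only if its values are linearly independent. It follows that no
finite-dimensional ribbon Hopf algebra, semisimple or not, separates prime
knots, even together with the quantum invariants of all simple Lie algebras.
The examples are explicit and do not depend on the coefficients of the relation.
They come from carrying out Gaussian elimination with the Borromean rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{Finite state sums}
\label{sub.history}

The Jones polynomial can be computed from a skein relation, or as a
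{\em state sum} built from a solution of the Yang--Baxter equation, an
{\em $R$-matrix}, \cite{Tu}. Garoufalidis and Loebl rewrote the state sum of
each colored Jones polynomial as a finite sum over flows on the arc-graph of a
knot diagram, and then as the inverse of a non-commutative determinant,
\cite{GL}. One of their aims was to understand how much topology such a formula
contains. Many more finite state sums are now available. They come from ribbon
categories \cite{RT}, from twisted Drinfeld doubles \cite{LV}, and from Nichols
algebras, abelian or not, \cite{GK,GLi}. It is natural to ask whether a
sufficiently good $R$-matrix could distinguish all links.

For particular $R$-matrices the answer is known to be negative, each time for a
reason special to the $R$-matrix. If a power of the braiding is the identity,
one can insert twists into a diagram. If the tensor square of the color has no
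multiplicities, one can use Conway mutation. If the $R$-matrix comes from a
simple Lie algebra, an automorphism takes every representation to its dual. The
invariant then fails to see the orientation of a knot, and Kuperberg deduced
that it fails to separate prime unoriented knots, \cite{Ku1}. None of these
reasons is available in general. The twist of a non-semisimple Hopf algebra may
have infinite order, multiplicities are the rule, and already the doubles of
finite groups can detect orientation, \cite{Ku1}.

This paper gives a reason that applies to every $R$-matrix. Finite
dimensionality yields a {\em linear relation} among several links, and we show
how to convert any such relation into an {\em equality} between two links. The
tool is an operation $[A,C]$ on links, obtained from the Borromean rings. It
behaves like an alternating bilinear form, and each application of it removes one
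term from a relation.

\subsection{Statement of the main results}
\label{sub.sta}

Links and tangles are oriented and framed, and $k$ is an arbitrary field. An
invariant of unframed links is regarded as one that ignores the framing. We call
two links {\em different} if no homeomorphism of $S^3$, of either orientation,
takes one onto the other as a subset.

\begin{definition}
\label{def.skein}
Let $\tau_0,\dots,\tau_d$, $d\geq 1$, be tangles in a ball with a common
non-empty boundary. A link invariant $F$ with values in a $k$-vector space
{\em satisfies a skein relation} among the $\tau_i$ if there are
$c_0,\dots,c_d\in k$, not all zero, such that
$$
\sum_{i=0}^d c_i\,F(\sigma\cup\tau_i)=0
$$
for every tangle $\sigma$ in the complementary ball with the same boundary. The
$\tau_i$ {\em have distinct closures} if, for some $\sigma$, the links
$\sigma\cup\tau_i$ are non-split and pairwise non-isotopic as unoriented,
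unframed links.
\end{definition}

Let $t_0$ be a positive crossing of two upward strands, with one negative curl.
Let $s$ be a positive full twist of these strands, with two negative curls. Put
$t_i=s^it_0$. The braid closure of $t_i$ is the zero-framed $(2,2i+1)$ torus
knot, so $t_0,\dots,t_d$ have distinct closures.

Our main result is the following.

\begin{theorem}
\label{thm.skein}
Let $\tau_0,\dots,\tau_d$ have distinct closures, and let $m\geq 2$. There are
pairwise different non-split links $W_1,\dots,W_m$ such that
$$
F(W_1)=\dots=F(W_m)
$$
for every invariant $F$, over any field, that satisfies a skein relation among
the $\tau_i$. If $\tau_i=t_i$ for all $i$, the links $W_j$ can be chosen prime
and zero-framed.
\end{theorem}

\begin{corollary}
\label{cor.R}
For all $d$ and $m$ there are $m$ pairwise different prime, non-split,
zero-framed links which have
\begin{itemize}
\item the same Reshetikhin--Turaev invariant for every object $V$ of every
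$k$-linear ribbon category such that $\dim\End(V\otimes V)\leq d$, and
\item the same invariant for every enhanced Yang--Baxter operator on a vector
space of dimension $n$ with $n^4\leq d$.
\end{itemize}
Thus no finite collection of finite-dimensional $R$-matrices separates prime links.
\end{corollary}

Here all components are colored by $V$, which need not be simple.

We turn to knots, which we take with the zero framing. Let $\K$ be the set of
oriented knots and $k\K$ the vector space with basis $\K$. A {\em pattern} is an
oriented knot $P$ in the solid torus, and $P(K)$ denotes the satellite of $K$
with pattern $P$. Reversal $K\mapsto K^r$ and connected sum with a fixed knot are
satellite operations.

\begin{definition}
\label{def.linear}
A knot invariant $z$ with values in a $k$-vector space is {\em linear under
satellites} if $\sum c_iz(K_i)=0$ implies $\sum c_iz(P(K_i))=0$ for every
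pattern $P$.
\end{definition}

Kuperberg proved that an invariant compatible with satellite operations either
separates all oriented knots or confuses two prime unoriented knots,
\cite{Ku1}. For linear invariants, the first alternative is much more demanding
than it appears.

\begin{theorem}
\label{thm.knots}
Let $K_0,\dots,K_d$, $d\geq1$, be distinct oriented knots, and let $m\geq2$.
There are $m$ prime knots with pairwise non-isomorphic groups and the following
property. If $z$ is linear under satellites and $z(K_0),\dots,z(K_d)$ are
linearly dependent, then $z$ is constant on these $m$ knots.

In particular, an invariant that is linear under satellites is complete if and
only if its values on all knots are linearly independent.
\end{theorem}

For an object $V$ of a ribbon category, let $K_V\in\End(V)$ be the operator of
the knot $K$, cut open to a long knot and colored by $V$. A {\em neutral word}
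in $V$ is a tensor product, in any order, of equally many copies of $V$ and
$V^*$. We say that $V$ has {\em neutral rank at most $d$} if the full
subcategory of neutral words in $V$ admits a faithful $k$-linear ribbon functor
to a ribbon category $\D$ with $\dim\End(\id_{\D})\leq d$.

\begin{corollary}
\label{cor.H}
For all $d$ and $m$ there are $m$ prime knots with pairwise non-isomorphic
groups which have, simultaneously,
\begin{enumerate}
\item[(a)] the same universal invariant for every finite-dimensional ribbon
Hopf algebra, over any field, whose center has dimension at most $d$;
\item[(b)] the same operator $K_V$ for every $V$ of neutral rank at most $d$;
\item[(c)] the same quantum invariant for every simple Lie algebra and every
finite-dimensional representation, and so the same colored Jones function.
\end{enumerate}
\end{corollary}

Part (b) covers every finite ribbon category. It also covers homogeneous objects
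of a graded ribbon category whose degree zero part is governed by a
finite-dimensional ribbon Hopf algebra. This is the setting of the twisted
Drinfeld doubles of \cite{LV}, which produce knot polynomials such as the ADO
invariants.

\begin{remark}
\label{rem.scope}
Three things are not proved here. First, for an arbitrary $R$-matrix we obtain
links with many components. Whether some $R$-matrix of infinite neutral rank
separates all {\em knots} is not decided. Second, all our examples contain
essential tori, so they say nothing about hyperbolic knots or about detection of
the unknot. Third, we do not decide whether Vassiliev invariants of all orders
separate knots; see \cite{Ku2} for the state of the related orientation problem.
\end{remark}

\subsection{Earlier work}
\label{sub.earlier}

The closest work is \cite{Ku1}. The passage from an undetected orientation to
prime unoriented knots is due to Kuperberg, and so is the observation behind
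Corollary \ref{cor.H}(c). Our contribution is to produce an undetected
orientation from a linear relation alone. Regluing a torus by $-1$ was used for
closed manifolds by Kania-Bartoszy\'nska, \cite{KB}. Other coincidences of
quantum invariants, which rely on features of the invariants in question, are in
\cite{Kan,Fu}. For knots, the operation $[A,C]$ is the untwisted case of the
doubling operator of Levine, \cite{Le}. Its companionship tree is a special case
of those described by Budney, \cite{Bu}, and the symmetry of $[A,A]$ is noted by
Etnyre and V\'ertesi, \cite{EV}. The idea of obtaining a coincidence from a
symmetry that exchanges two equal pieces goes back at least to Brakes's knots
with a common surgery, \cite{Br}.

\section{Pointed links and the Borromean bracket}
\label{sec.bracket}

\begin{definition}
\label{def.pointed}
A {\em pointed link} $A$ is a link in $S^3$ with a distinguished zero-framed
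component, the {\em root}, considered up to isotopy. A knot is a pointed link with
no other component. We denote by $A^r$ the result of reversing the root
{\em and no other component}.
\end{definition}

Let $E(A)$ be the exterior of the whole link. Let $M(A)$ be the exterior of the
root, with the other components inside it. The boundary of $M(A)$ carries an
oriented meridian $\mu_A$ and longitude $\lambda_A$. Passing to $A^r$ changes the
sign of both. Connected sum along the roots is denoted by $A\cs C$. It is
commutative and associative, and $(A\cs C)^r=A^r\cs C^r$.

Fix oriented Borromean rings $B=B_0\cup B_1\cup B_2$, with meridians $\mu_i$ and
longitudes $\lambda_i$.

\begin{definition}
\label{def.bracket}
The {\em bracket} $[A,C]$ of two pointed links is defined as follows. Remove
tubular neighborhoods of $B_1$ and $B_2$, and glue in $M(A)$ and $M(C)$ by
$$
(\mu_A,\lambda_A)=(\lambda_1,\mu_1),\qquad (\mu_C,\lambda_C)=(\lambda_2,\mu_2).
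$$
The root of $[A,C]$ is $B_0$. The other components are those inside $M(A)$ and
$M(C)$.
\end{definition}

Since $B_1\cup B_2$ is an unlink, its exterior is a connected sum of two solid
tori with meridians $\lambda_1$ and $\lambda_2$. Hence the ambient manifold of
$[A,C]$ is again $S^3$. The curve $\mu_A$ bounds a disc outside $M(A)$, as it did
before the gluing, so the framing numbers of the components inside $M(A)$ do not
change. The same holds for $C$, and for connected sums. If $A$ and $C$ are knots,
so is $[A,C]$. For fixed $C$ the map $A\mapsto[A,C]$ on knots is a satellite
operation, and its winding number is zero because $B_0$ and $B_1$ have linking
number zero.

A {\em symmetry of type $(\pi;\e_0,\e_1,\e_2)$} is an orientation-preserving
homeomorphism of $S^3$ which takes each $B_i$ to $\e_iB_{\pi(i)}$. Here
$\e_i=\pm1$, and $\pi$ is a permutation of $\{0,1,2\}$ that fixes $0$. The next
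lemma is classical. A proof is given in Appendix \ref{sec.sym}.

\begin{lemma}
\label{lem.sym}
A symmetry of type $(\pi;\e_0,\e_1,\e_2)$ exists if and only if
$\e_0\e_1\e_2=\sign(\pi)$.
\end{lemma}

\begin{lemma}
\label{lem.id}
For all pointed links $A$ and $C$ we have:
\begin{equation}
\label{eq.id}
[A,C]^r=[A^r,C]=[A,C^r]=[C,A].
\end{equation}
In particular $[A,A]^r=[A,A]$.
\end{lemma}

\begin{proof}
A symmetry multiplies both $\mu_i$ and $\lambda_i$ by $\e_i$. So a symmetry of
type $(\id;-,-,+)$, extended by the identity maps of $M(A)$ and $M(C)$, is an
orientation-preserving homeomorphism from $[A,C]^r$ to $[A^r,C]$. The other two
equalities come from the types $(\id;-,+,-)$ and $((12);-,+,+)$.
\end{proof}

\section{The JSJ decomposition of a bracket}
\label{sec.JSJ}

In this section we show that \eqref{eq.id} accounts for all coincidences between
brackets. We use the following standard facts, \cite{JS,Jo}; see \cite{Bu} for
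the case of links.

\begin{itemize}
\item A compact, orientable, irreducible 3-manifold whose boundary consists of
incompressible tori has a minimal family of incompressible tori that cuts it into
atoroidal and Seifert fibered {\em pieces}. This family is unique up to isotopy.
\item Suppose that two such manifolds, neither of them $T^2\times I$, are glued
along a boundary torus, and that one of the two adjacent pieces is hyperbolic.
Then the result is again such a manifold, and its pieces are those of the two
parts.
\item An essential annulus can be isotoped into a Seifert fibered piece.
\end{itemize}

The exterior $E(B)$ of the Borromean rings is hyperbolic, \cite{Th}.

\begin{definition}
\label{def.related}
A pointed link is {\em admissible} if it is non-split and its root is knotted. We
write $A\sim C$ if some orientation-preserving homeomorphism of $S^3$ takes the
oriented root of $A$ to that of $C$, and the remaining components of $A$ onto
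those of $C$. The orientations and framings of the remaining components are
ignored. We say that $A$ is {\em one-way} if $A\not\sim A^r$, and that $A$ and
$C$ are {\em unrelated} if $A\not\sim C$ and $A\not\sim C^r$.
\end{definition}

If $A$ is admissible, then $E(A)$ is irreducible, has incompressible boundary and
is not $T^2\times I$.

\begin{lemma}
\label{lem.rigid}
Let $A,C,A',C'$ be admissible. Then $[A,C]$ is admissible, and the piece of its
exterior that meets the root is $E(B)$. If $[A,C]\sim[A',C']$, then $(A',C')$ is
equivalent under $\sim$, entry by entry, to one of
$$
(A,C),\qquad (A^r,C^r),\qquad (C^r,A),\qquad (C,A^r).
$$
\end{lemma}

\begin{proof}
We have $E([A,C])=E(B)\cup E(A)\cup E(C)$. By the gluing property this manifold
is irreducible and has $E(B)$ as a piece. The same argument, applied to the roots
of $A$ and $C$ alone, shows that the root of $[A,C]$ is knotted.

Let $f$ realize $[A,C]\sim[A',C']$. After an isotopy, $f$ takes the piece at the
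root to the piece at the root. Hence it takes $M(A)\sqcup M(C)$ onto
$M(A')\sqcup M(C')$. Up to sign, $\lambda_A$ is the only primitive class on
$\partial M(A)$ that is null-homologous in $M(A)$, and $\mu_A$ is the only one that
is null-homologous on the other side. Since $f$ preserves orientation, it takes
$(\mu_A,\lambda_A)$ to $\e_1$ times the corresponding pair of the image, for one
sign $\e_1$. Define $\e_2$ in the same way for $C$.

The restriction of $f$ to $M(A)$ extends over a neighborhood of the root. It
shows that the pointed link in the image is equivalent to $A$ if $\e_1=1$, and to
$A^r$ if $\e_1=-1$. The same holds for $C$. The restriction of $f$ to the
complement of $M(A)\sqcup M(C)$ extends to a symmetry of $B$ of type
$(\pi;+,\e_1,\e_2)$. By Lemma \ref{lem.sym}, $\e_1\e_2=\sign(\pi)$. This leaves
the four cases listed.
\end{proof}

\begin{lemma}
\label{lem.persist}
Let $A,A',C$ be admissible.
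\newline
{\rm (a)} If $A$ and $C$ are one-way and unrelated, then $[A,C]$ is one-way.
\newline
{\rm (b)} If $A'$ is unrelated to both $A$ and $C$, then $[A,C]$ and $[A',C]$ are
unrelated.
\end{lemma}

\begin{proof}
(a) If $[A,C]\sim[A,C]^r=[A^r,C]$, then $(A^r,C)$ is equivalent to one of the four
pairs of Lemma \ref{lem.rigid}. The first pair gives $A^r\sim A$, the second gives
$C\sim C^r$, and the last two make $A$ and $C$ related.

(b) If $[A,C]$ is equivalent to $[A',C]$ or to $[A',C]^r=[A'^{\,r},C]$, then Lemma
\ref{lem.rigid} makes $A'$ related to $A$ or to $C$.
\end{proof}

\begin{lemma}
\label{lem.sum}
Let $X$ be a one-way bracket of two admissible pointed links. Let $Y$ be a
connected sum of $a$ copies of $X$ and $b$ copies of $X^r$, with $a+b\geq2$. Then
$Y$ is admissible, and its class under $\sim$ determines $b$.
\end{lemma}

\begin{proof}
The exterior $E(Y)$ consists of a composing space $\Sigma\times S^1$, with $\Sigma$
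planar, and $a+b$ copies of $E(X)$. The circle factor is the meridian of the root
of $Y$, and also of the root of each summand. The piece of $E(X)$ at the root is
hyperbolic, so $E(Y)$ is irreducible and $\Sigma\times S^1$ is its piece at the
root. The root of $Y$ is a sum of non-trivial knots, so $Y$ is admissible.

An equivalence between two such sums can be isotoped to preserve the composing
space, and it preserves the homology class of the oriented meridian. The first
homology of each boundary torus injects into $H_1(\Sigma\times S^1)$. So the
equivalence matches the oriented meridians of the summands, and it induces
equivalences between the summands. Since $X\not\sim X^r$, the number $b$ is
preserved.
\end{proof}

\section{Gaussian elimination with links}
\label{sec.elim}

Let $\S$ be either the set of all pointed links or the set $\K$ of knots. We extend
reversal, bracket and connected sum linearly to $k\S$.

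\begin{definition}
\label{def.ideal}
An {\em ideal} is a subspace $\I\subset k\S$ which is stable under the maps
$A\mapsto A^r$, $A\mapsto[A,C]$ and $A\mapsto A\cs C$, for all $C\in\S$.
\end{definition}

By \eqref{eq.id}, an ideal is also stable under $A\mapsto[C,A]$. Put
$\odd(A)=A-A^r$. Then \eqref{eq.id} gives
\begin{equation}
\label{eq.odd}
\odd([A,C])=[\odd(A),C]=[A,\odd(C)],\qquad [\odd(C),C]=0 .
\end{equation}

\begin{definition}
\label{def.table}
Given $A_0,\dots,A_d\in\S$, define $A_{p,i}$ for $0\leq p\leq i\leq d$ by
$$
A_{0,i}=A_i,\qquad A_{p+1,i}=[A_{p,i},A_{p,p}] .
$$
The {\em eliminant} of $A_0,\dots,A_d$ is $X=A_{d,d}$.
\end{definition}

\begin{example}
\label{ex.1}
For $d=2$ the eliminant is $X=[[A_2,A_0],[A_1,A_0]]$. Suppose that
$A_2\equiv c_0A_0+c_1A_1$ modulo an ideal. Bracketing with $A_0$ gives
$\odd([A_2,A_0])\equiv c_1\,\odd([A_1,A_0])$. Bracketing this with $[A_1,A_0]$
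gives $\odd(X)\equiv0$.
\end{example}

\begin{lemma}
\label{lem.elim}
If an ideal $\I$ contains $\sum_{i=0}^dc_iA_i$, with the $c_i$ not all zero, then
it contains $X-X^r$.
\end{lemma}

\begin{proof}
We show by induction on $p$ that there are $c_p,\dots,c_d$, not all zero, with
\begin{equation}
\label{eq.rel}
\sum_{i=p}^dc_i\,\odd(A_{p,i})\in\I .
\end{equation}
For $p=0$ this holds because $\I$ is stable under reversal. Assume \eqref{eq.rel}
for some $p<d$, and take its bracket with $A_{p,p}$. By \eqref{eq.odd} the term
$i=p$ disappears, and we get
$$
\sum_{i=p+1}^dc_i\,\odd(A_{p+1,i})\in\I .
$$
This is the required relation unless $c_i=0$ for all $i>p$. In that case
$\odd(A_{p,p})\in\I$, so $\odd(A_{p+1,i})=[A_{p,i},\odd(A_{p,p})]$ lies in $\I$ for
every $i>p$, and any non-zero choice of coefficients works. The case $p=d$ of
\eqref{eq.rel} is the lemma.
\end{proof}

\begin{lemma}
\label{lem.oneway}
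If $A_0,\dots,A_d$ are admissible, one-way and pairwise unrelated, then $X$ is
admissible and one-way.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.rigid} and \ref{lem.persist}, the three properties pass from
the row $A_{p,p},\dots,A_{p,d}$ to the next row.
\end{proof}

The two lemmas say that $X$ and $X^r$ are distinct but congruent. We now turn this
difference of orientation into a difference between unoriented links.

\begin{definition}
\label{def.W}
Let $A_0,\dots,A_d$ be as in Lemma \ref{lem.oneway}, with $d\geq1$, and let
$m\geq2$. Choose a non-trivial torus knot $T$ whose exterior is not homeomorphic to
a piece of $E(X)$. For $j=1,\dots,m$ let $Y_j$ be the connected sum of $2m+1-j$
copies of $X$ and $j$ copies of $X^r$, and put
$$
W_j=[Y_j,T].
$$
\end{definition}

\begin{proposition}
\label{prop.W}
{\rm (a)} An ideal that contains $X-X^r$ contains all $Y_j-Y_{j'}$ and all
$W_j-W_{j'}$.
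\newline
{\rm (b)} With their roots forgotten, $W_1,\dots,W_m$ are pairwise different
non-split links.
\newline
{\rm (c)} Suppose that, in each $E(A_i)$, the boundary torus of every component
other than the root lies in a piece which is a cable space, and that the fiber of
this piece is not the meridian of the component. Then the $W_j$ are prime. In
particular, they are prime if the $A_i$ are knots.
\end{proposition}

\begin{proof}
(a) The difference $Y_j-Y_{j+1}$ is the connected sum of $X-X^r$ with a pointed
link, and $W_j-W_{j'}=[Y_j-Y_{j'},T]$.

(b) The $W_j$ are admissible by Lemmas \ref{lem.sum} and \ref{lem.rigid}, hence
non-split. The sum $Y_j$ contains $j\leq m$ copies of $X^r$, and $Y_j^r$ contains
at least $m+1$. By Lemma \ref{lem.sum} the $Y_j$ are pairwise unrelated. They are
also unrelated to $T$, since $E(Y_j)$ has more than one piece.

Let a homeomorphism $h$ of $S^3$ take $W_j$ onto $W_{j'}$. The pieces of $E(W_j)$
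are $E(T)$, a copy of $E(B)$, a composing space, and the pieces of the copies of
$E(X)$. Only the first is homeomorphic to $E(T)$. So we may assume that $h$ takes
$E(T)$ to $E(T)$. The exterior of a non-trivial torus knot has no
orientation-reversing self-homeomorphism, so $h$ preserves the orientation of
$S^3$. The only piece adjacent to $E(T)$ meets the link only at the root, so $h$
takes root to root. Thus $W_j$ and $W_{j'}$ are related, and Lemma
\ref{lem.persist}(b) gives $j=j'$.

(c) A sphere that exhibits a non-split link as a non-trivial connected sum gives an
essential annulus in the exterior, bounded by two meridians of one component. We
may assume that this annulus lies in a Seifert fibered piece. The root of $W_j$
lies on a hyperbolic piece. Every other component lies on one of the given cable
spaces. An essential annulus in a cable space is isotopic to a union of fibers, so
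its boundary is not meridional. Hence no such sphere exists.
\end{proof}

\section{Proof of Theorem \ref{thm.skein}}
\label{sec.prskein}

Fix a non-invertible prime knot $J$, for instance the $(3,5,7)$ pretzel knot,
\cite{Tr}.

\begin{proof}[Proof of Theorem \ref{thm.skein}]
Choose $\sigma$ so that the links $L_i=\sigma\cup\tau_i$ are non-split and pairwise
non-isotopic as unoriented, unframed links. Take a small meridian of an arc of
$\sigma$ and tie the knot $J$ into it. Let $A_i$ be the union of $L_i$ with this new
component, which is the root.

The root is knotted and has linking number $\pm1$ with a component of the non-split
link $L_i$, so $A_i$ is admissible. It is one-way because $J$ is non-invertible.
The $A_i$ are pairwise unrelated because deleting the root recovers $L_i$. Let
$W_1,\dots,W_m$ be given by Definition \ref{def.W}. They are pairwise different and
non-split by Proposition \ref{prop.W}(b).

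Let $F$ satisfy a skein relation with coefficients $c_0,\dots,c_d$. Consider all
sums $\sum c_iD_i$, where the pointed links $D_i$ agree outside a ball disjoint from
the root, and $D_i$ equals $\tau_i$ inside that ball. Let $\I$ be their span. Such a
ball may be taken inside $M(D_i)$. Reversal of the root, bracket and connected sum
leave $M(D_i)$ and the tangle in it intact, so $\I$ is an ideal. It contains
$\sum c_iA_i$. By Lemma \ref{lem.elim} and Proposition \ref{prop.W}(a), it contains
all $W_j-W_{j'}$. The linear extension of $F$, applied to the underlying links,
vanishes on $\I$. This proves that $F(W_j)=F(W_{j'})$.

Now let $\tau_i=t_i$. Take for $L_i$ the braid closure of $t_i$, and take for the
root the braid axis with $J$ tied into it. The root has linking number $\pm2$ with
$L_i$, and the argument above applies without change. All framings are zero. The
manifold $E(A_i)$ is the union of a $(2,2i+1)$ cable space, a composing space and
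$E(J)$. On the torus between the first two, the fiber of the composing space is the
meridian of the axis, which is not the fiber of the cable space. So the cable space
is a piece of $E(A_i)$. On the boundary of a neighborhood of $L_i$, its fiber meets
the meridian once. By Proposition \ref{prop.W}(c) the links $W_j$ are prime.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.R}]
We may assume $d\geq1$. The operators of the $d+1$ tangles $t_0,\dots,t_d$ lie in
$\End(V\otimes V)$, so they are linearly dependent. Since the Reshetikhin--Turaev
invariant is a functor on tangles \cite{RT}, it satisfies a skein relation among
the $t_i$. For an enhanced Yang--Baxter operator $R$, the powers
$R,R^3,\dots,R^{2d+1}$ are linearly dependent. A polynomial relation for $R$ gives a
skein relation, with rescaled coefficients, among the corresponding powers of a
crossing, \cite{Tu}. In both cases Theorem \ref{thm.skein} applies.
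\end{proof}

\section{Proof of Theorem \ref{thm.knots}}
\label{sec.prknots}

\begin{proof}[Proof of Theorem \ref{thm.knots}]
Let $N$ exceed the number of prime summands of each $K_i$, and let $A_i$ be the
connected sum of $K_i$ with $N$ copies of $J$. Each $A_i$ has more summands $J$ than
summands $J^r$. By uniqueness of prime decomposition, $A_i\neq A_j^r$ for all $i,j$,
and $A_i\neq A_j$ for $i\neq j$. So the $A_i$ are admissible, one-way and pairwise
unrelated. By Proposition \ref{prop.W}, the knots $W_1,\dots,W_m$ are prime and
pairwise different. Prime knots with isomorphic groups have homeomorphic exteriors
\cite{Wh}, and knots are determined by their exteriors \cite{GLu}. So the groups of
the $W_j$ are pairwise non-isomorphic.

Let $\I$ be the kernel of the linear extension of $z$ to $k\K$. The three operations
of Definition \ref{def.ideal} are satellite operations, so $\I$ is an ideal. It
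contains a non-trivial combination $\sum c_iK_i$, and therefore $\sum c_iA_i$. By
Lemma \ref{lem.elim} and Proposition \ref{prop.W}(a), $z(W_j)=z(W_{j'})$.

The last assertion follows, since linearly independent values are distinct.
\end{proof}

For Corollary \ref{cor.H} we need the satellite formula in the form below. Its proof
is recalled in Appendix \ref{sec.sat}.

\begin{lemma}
\label{lem.sat}
Let $P$ be a pattern of winding number $w$, and $U$ an object of a $k$-linear ribbon
category. There are a tensor product $U'$ of $a$ copies of $U$ and $a-w$ copies of
$U^*$, for some $a$, and a linear map $\Phi:\End(U')\to\End(U)$, such that
$P(K)_U=\Phi(K_{U'})$ for every knot $K$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor.H}]
We may assume $d\geq1$. Choose any $d+1$ distinct knots $K_0,\dots,K_d$, and
construct $X$, $Y_j$ and $W_j$ as in the last proof.

(b) Let $z(K)$ be the family of operators $K_U$, where $U$ runs over the neutral
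words in $V$. If $U$ is a neutral word, so is the object $U'$ of Lemma
\ref{lem.sat}. Hence $z$ is linear under satellites. Every knot defines a natural
endomorphism of $\id_{\D}$, so those of $K_0,\dots,K_d$ are linearly dependent. The
functor to $\D$ is faithful, so $z(K_0),\dots,z(K_d)$ are linearly dependent as
well. As in the last proof, the kernel of $z$ is an ideal containing $X-X^r$, and
Proposition \ref{prop.W}(a) gives $z(Y_j)=z(Y_{j'})$.

Now $W_j=P(Y_j)$ for a pattern $P$ of winding number zero that does not depend on
$j$. Apply Lemma \ref{lem.sat} with $U=V$. Then $U'$ is a neutral word, and
$$
(W_j)_V=\Phi((Y_j)_{U'})=\Phi((Y_{j'})_{U'})=(W_{j'})_V .
$$

(a) Let $\D$ be the category of finite-dimensional modules over the Hopf algebra
$H$. Then $\End(\id_{\D})$ is the center of $H$, so the regular module $V=H$ has
neutral rank at most $d$. The operator $K_V$ is multiplication by the universal
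invariant of $K$, and (b) applies.

(c) For a simple Lie algebra, let $z(K)$ be the family of operators of $K$ on all
finite-dimensional modules of the quantum group, at generic $q$. By Lemma
\ref{lem.sat}, $z$ is linear under satellites. These modules are semisimple, and
$z(K)=z(K^r)$ for every knot, \cite[Section 4]{Ku1}. So the kernel of $z$ is an
ideal that contains $X-X^r$, and Proposition \ref{prop.W}(a) finishes the proof.
\end{proof}

\appendix

\section{The symmetries of the Borromean rings}
\label{sec.sym}

\begin{proof}[Proof of Lemma \ref{lem.sym}]
Milnor's triple linking number of $B$ is $\pm1$, \cite{Mi}. It is preserved by
orientation-preserving homeomorphisms of $S^3$. It changes sign when one component
is reversed, and when two components are exchanged. So the condition
$\e_0\e_1\e_2=\sign(\pi)$ is necessary.

For the converse, draw $B$ as three ellipses in the three coordinate planes, with
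their axes along the coordinate axes. The half turn about the axis normal to one
ellipse preserves the orientation of that ellipse and reverses the other two. This
gives the four types with $\pi=\id$. Next draw $B$ as the usual alternating diagram
of three round circles. The half turn about the line in the plane of the diagram
that passes through its center and through the center of $B_0$ preserves $B_0$ and
exchanges $B_1$ with $B_2$. Composing it with the previous four symmetries gives
four distinct types with $\pi=(12)$. These are all the types that the condition
allows.
\end{proof}

\section{The satellite formula}
\label{sec.sat}

\begin{proof}[Proof of Lemma \ref{lem.sat}]
Place the solid torus in $S^3$ in the standard way, and choose a meridian disc
transverse to $P$. The strands of $P$ that cross this disc, colored by $U$, form an
object $U'$ as in the statement. The satellite $P(K)$ is obtained by replacing these
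parallel strands, near the disc, with the zero-framed cable of the long knot $K$.
The operator of this cable is $K_{U'}$. Cut $P$ open at a point away from the disc.
We obtain a diagram of the long knot $P(K)$ with one coupon, labeled $K_{U'}$, and
the rest of the diagram does not depend on $K$. The value of a ribbon graph is
linear in the label of a coupon, \cite{RT}. This defines $\Phi$.
\end{proof}

\end{document}
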